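\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\grpF}{\mathbf F_4}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Spin}{\mathrm{Spin}}
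\newcommand{\ad}{\mathrm{ad}}\newcommand{\cl}{\mathrm{cl}}\newcommand{\sco}{\mathrm{sc}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Trans}{Trans}\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Level one endoscopic automorphic representations of the anisotropic group over $\Q$ of type $\mathrm F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\grpF$ be the $\Q$-group of type $\mathrm F_4$ which is compact over $\R$ and split at every prime. Shan has classified its level one automorphic representations according to their Sato-Tate groups, assuming the existence of the Langlands group and Arthur's multiplicity formula.

We remove both assumptions, in every weight, for all tempered parameters that factor through $\Spin(9)$. The corresponding representations occur with multiplicity exactly $1$ or $0$, as predicted. Those that occur are precisely the tempered automorphic representations whose degree $26$ $L$-function has a pole at $1$, and we give a formula for their number. For the other endoscopic parameters, we prove the existence of the predicted representations under a condition on the weight, which holds for all regular weights. The main tool is the twisted trace formula for $\mathrm E_6$.
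\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Automorphic representations with given parameter}
Let $\grpF$ be the semisimple $\Q$-group of type $\mathrm F_4$ with compact real points and split over every $\Q_p$. Its dual group is $\wh G=\mathrm F_4(\C)$. An irreducible level one representation of $\grpF(\A)$ is given by a dominant weight $\lambda=(\lambda_1,\dots,\lambda_4)$, in Bourbaki's numbering, and a family $c=(c_p)_p$ of semisimple conjugacy classes in $\wh G$. We write $m(\lambda,c)$ for its automorphic multiplicity.

In \cite{Sha24}, Shan computes $\sum_c m(\lambda,c)$ for every $\lambda$. To say which families $c$ occur, Shan assumes that the Langlands group of $\Z$ exists and that Arthur's multiplicity formula holds for $\grpF$. The outcome is \cite[Theorem E]{Sha24}, which gives the multiplicity, $0$ or $1$, of each parameter. The conjectural count of cuspidal representations of $\GL_{26}$ of type $\mathrm F_4$ in \cite[Theorem F]{Sha24} is then obtained by subtracting the parameters with smaller image.

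\begin{prob}
For which parameters can these multiplicities be established unconditionally?
\end{prob}

Exceptional theta correspondences produce some of the predicted representations: the lifts from $\PGL_2$ in \cite{Sha25}, and the lifts from $\mathrm G_2$ in \cite{Pol} (see \cite[\S6.5]{Sha24}). These are all non-tempered. We know of no earlier result for a tempered parameter.

\subsection{Endoscopic parameters}\label{sec:introdef}
Fix a maximal torus $\wh T$ of $\wh G$. We regard the simple roots $\alpha_1,\dots,\alpha_4$ of $\grpF$ and $\Lambda:=\lambda+\rho$ as cocharacters of $\wh T$. The half-sum $\rho^\vee$ of the positive roots of $\wh G$ is a character of $\wh T$.

For $s\in\wh T$ of order $2$, let $H_s$ be the split group dual to the centralizer $\wh H_s$ of $s$ in $\wh G$. We have $\wh H_s\simeq\Spin_9(\C)$ for
\[
s_1=\alpha_1(-1),\qquad s_2=\alpha_2(-1),\qquad s_3=s_1s_2,
\]
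and $\wh H_s\simeq(\Sp_6(\C)\times\SL_2(\C))/\mu_2$ for the twelve other involutions. Accordingly $H_s$ is isogenous to $\Sp_8$ or to $\SO_7\times\SO_3$.

An \emph{endoscopic parameter of weight $\lambda$} consists of such an $s$ and a level one discrete Arthur parameter $\psi$ of this classical group, with infinitesimal character $\Lambda$. Thus $\psi$ is a formal sum $\bigoplus_i\pi_i[d_i]$, or a pair of such sums, where the $\pi_i$ are cuspidal representations of linear groups. It is \emph{tempered} if all $d_i=1$, and \emph{of type $\Spin(9)$} if $s\in\{s_1,s_2,s_3\}$.

In \S\S\ref{sec:classical} and \ref{sec:defect} we attach to $\psi$, without any conjecture, a family $c(\psi)$ in $\wh G$, a subgroup $C_\psi\subset\wh T[2]$ containing $s$, and Arthur's character $\varepsilon_\psi$ of $C_\psi$, which is trivial for tempered $\psi$. Put
\[
m_\psi=\begin{cases}1&\text{if }\rho^\vee|_{C_\psi}=\varepsilon_\psi,\\0&\text{otherwise.}\end{cases}
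\]
Under the assumptions of \cite{Sha24}, these are the parameters with non-trivial centralizer, and Theorem E there asserts that $m(\lambda,c(\psi))=m_\psi$.

\subsection{The multiplicity formula}
A family $c$ is \emph{tempered} if each $c_p$ meets a compact subgroup. For a representation $r$ of the dual group, the Euler product $L(z,c,r)=\prod_p\det(1-r(c_p)p^{-z})^{-1}$ then converges for $\operatorname{Re}z>1$, and we set
\[
o(c,r)=\limsup_{z\to1^+}\frac{\log|L(z,c,r)|}{-\log(z-1)}.
\]
This is the order of the pole at $1$ whenever $L(z,c,r)$ is meromorphic there. Let $r_{26}$ be the $26$-dimensional irreducible representation of $\wh G$. We say that $c$ \emph{has a pole} if $o(c,r_{26})>0$.

\begin{introthm}\label{thmA}
(Theorem \ref{thm:main}) Let $\lambda$ be any dominant weight.
\begin{enumerate}[label=(\alph*)]
\item For every tempered parameter $\psi$ of type $\Spin(9)$ and weight $\lambda$, we have $m(\lambda,c(\psi))=m_\psi$.
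\item A tempered family $c$ with $m(\lambda,c)>0$ has a pole if and only if $c=c(\psi)$ for such a $\psi$.
\end{enumerate}
\end{introthm}

Part (a) contains existence, multiplicity one and vanishing. It covers the tempered parameters for each of the six Sato-Tate groups of \cite[Theorem D]{Sha24} that lie in $\Spin(9)$. In particular, tempered parameters through $\Spin(8)$ never occur. We prove the analogous result for the two non-compact forms of $\mathrm F_4$ as well.

Let $\mathrm O_n(a,b,\dots)$ be the number of level one self-dual cuspidal representations of $\PGL_n$ whose infinitesimal character has eigenvalues $\pm a,\pm b,\dots$, together with $0$ if $n$ is odd. These numbers are computed in \cite{CR,Tai17}.

\begin{introcor}\label{corB}
(\S\ref{sec:count}) Put
\[
k_4=\lambda_1+\lambda_2+2,\quad k_3=k_4+\lambda_3+1,\quad k_2=k_3+\lambda_4+1,\quad k_1=k_2+2\lambda_2+\lambda_3+3.
\]
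The number of tempered level one automorphic representations of $\grpF$ of weight $\lambda$ with a pole, counted with or without multiplicity, is
\begin{multline*}
\mathrm O_9(k_1,k_2,k_3,k_4)+\mathrm O_5(k_1,k_3)\mathrm O_4(k_2,k_4)\\
+\mathrm O_5(k_2,k_3)\mathrm O_4(k_1,k_4)+\mathrm O_5(k_3,k_4)\mathrm O_4(k_1,k_2).
\end{multline*}
\end{introcor}

For the remaining endoscopic parameters we obtain the existence statement.

\begin{introthm}\label{thmC}
(\S\ref{sec:existence}) Let $\psi$ be an endoscopic parameter of weight $\lambda$, tempered or not. If $C_\psi$ is not contained in the group generated by the $\alpha_i(-1)$ with $\lambda_i=0$, then $m(\lambda,c(\psi))\ge m_\psi$. This inequality holds for every tempered $\psi$ as soon as at most one $\lambda_i$ is zero.
\end{introthm}

\begin{ex}
Theorem \ref{thmA} proves all the tempered endoscopic entries in the tables of parameters of \cite[Appendix A]{Sha24}. For $\lambda=(0,1,3,0)$ we have $(k_i)=(16,8,7,3)$, and the unique automorphic representation of this weight is the lift of the representation of $\PGL_9$ denoted there by $\Delta_{32,16,14,6,0}$. Theorem \ref{thmC} shows that the unique representation of weight $(3,1,0,0)$ is the lift of the non-tempered parameter $\wedge^*\Delta_{19,7}\oplus\Delta_{15}[2]$.
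\end{ex}

\begin{rmk}
We do not prove all of \cite[Theorem E]{Sha24}. We give no upper bound outside Theorem \ref{thmA}, and we do not treat parameters with trivial centralizer. Nor do we construct the transfer to $\GL_{26}$, so \cite[Theorem F]{Sha24} remains conditional.
\end{rmk}

\subsection{The method}
The stable trace formula gives $m(\lambda,c(\psi))=m_\psi+g$, where the unknown integer $g$ is the same for all real forms of $\mathrm F_4$. Positivity of multiplicities on a suitable form gives $g\ge0$. To bound $g$ from above, we view $\mathrm F_4$ as a twisted endoscopic group of $\mathrm E_6$. A pole in degree $26$ becomes a double pole in degree $27$, which Eisenstein series on $\mathrm E_7$ forbid for a cusp form on $\mathrm E_6$. Only Levi subgroups of types $\mathrm D_4$ and $\mathrm D_5$ can then contribute, and their contribution is too small to allow $g\ge1$.

Determining stable multiplicities from a twisted trace formula is Arthur's strategy in \cite{Art13}. For a recent use of this idea with triality, see \cite{Tak}. Dalal \cite{Dal} compares the real forms of $\mathrm G_2$ in level one through the stable trace formula. The lifting of level one parameters along isogenies in \S\ref{sec:stf} is due to Chenevier-Renard \cite{CR} and Ta\"ibi \cite{Tai25}; we include a proof of the version that we need.

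We use Arthur's classification \cite{Art13} and the stabilization of the twisted trace formula \cite{MW16}. The results assumed in those books are supplied by \cite{AGIKMS} and \cite{HD}.

The paper is organized as follows. In \S\ref{sec:stf} we treat groups isogenous to classical groups. In \S\ref{sec:F4} we compute the endoscopic terms for $\mathrm F_4$ and prove Theorem \ref{thmC}. Poles are studied in \S\ref{sec:poles} and the twisted trace formula in \S\ref{sec:E6}. Theorem \ref{thmA} and Corollary \ref{corB} are proved in \S\ref{sec:final}.

\section{The stable trace formula in level one}\label{sec:stf}
In this section $H$ is a split semisimple $\Q$-group with its Chevalley model, $\wh T$ is a maximal torus of $\wh H$, and $\Lambda\in\Lie\wh T$ is an element on which every root takes a nonzero integer value.

\subsection{Stable multiplicities}
A family $c$ in $\wh H$ defines an unramified representation $\pi_c$ of $H(\A_f)$. Evaluate the discrete part of the trace formula, and its stable variant, on functions which are spherical at all primes. Their components with infinitesimal character $\Lambda$ and Satake parameters $c$ are virtual characters $I^H_{\Lambda,c}$ and $S^H_{\Lambda,c}$ of $H(\R)$, with complex coefficients. As $\Lambda$ is regular, proper Levi subgroups do not contribute, and
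\begin{equation}\label{eq:I}
I^H_{\Lambda,c}=\sum_{\pi_\infty}m_{\mathrm{disc}}(\pi_\infty\otimes\pi_c)\,\Theta_{\pi_\infty}.
\end{equation}
The stabilization \cite{Art03,MW16} and the fundamental lemma for spherical Hecke algebras \cite{Hal,LMW} give
\begin{equation}\label{eq:stab}
I^H_{\Lambda,c}=\sum_{H'}\iota(H,H')\sum_{(\Lambda',c')\mapsto(\Lambda,c)}\Trans S^{H'}_{\Lambda',c'}.
\end{equation}
Here $H'$ runs over the elliptic endoscopic data which are unramified at all primes, hence split. Both formulas also hold for inner forms of $H$ that are split at all primes.

If $H(\R)$ has a discrete series $\delta$ with infinitesimal character $\Lambda$, with pseudo-coefficient $f_\delta$, we put $S_H(\Lambda,c)=S^H_{\Lambda,c}(f_\delta)$. This number does not depend on $\delta$.

\begin{lemma}\label{lem:isogeny}
The virtual characters $I^H_{\Lambda,c}$ and $S^H_{\Lambda,c}$ are the pullbacks to $H(\R)$ of $\sum_{\tilde c}I^{H_\ad}_{\Lambda,\tilde c}$ and $\sum_{\tilde c}S^{H_\ad}_{\Lambda,\tilde c}$, where $\tilde c$ runs over the lifts of $c$ to $\wh H_\sco$.
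\end{lemma}
\begin{proof}
We have $H(\Q)\backslash H(\A)/H(\wh\Z)=H(\Z)\backslash H(\R)$. The center $Z$ of $H$ is a product of groups $\mu_n$, so $Z(\Z)=Z(\R)$ and $H^1_{\mathrm{fppf}}(\Z,Z)=H^1(\R,Z)$. These two $H^1$ are the cokernels of $H\to H_\ad$ on integral and real points, as one sees with a split torus. Hence $H(\Z)\backslash H(\R)\to H_\ad(\Z)\backslash H_\ad(\R)$ is bijective. Restriction along an isogeny acts on Satake parameters through the dual isogeny, which proves the assertion for $I$.

The split elliptic endoscopic data of $H$ and of $H_\ad$ correspond to the same conjugacy classes in $\wh H_\ad$. Corresponding endoscopic groups are isogenous, and have the same coefficients $\iota$ and compatible transfer factors. The assertion for $S$ follows from \eqref{eq:stab} by induction on $\dim H$.
\end{proof}

We call a virtual character \emph{tempered} if it is a linear combination of irreducible tempered characters.

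\begin{lemma}\label{lem:tempered}
Suppose that all simple factors of $H$ have type $\mathrm A$, $\mathrm B$, $\mathrm C$ or $\mathrm D$, and that $c$ is tempered. Then $I^H_{\Lambda,c}$ and $S^H_{\Lambda,c}$ are tempered.
\end{lemma}
\begin{proof}
For $I$, Lemma \ref{lem:isogeny} and \eqref{eq:I} reduce us to $\PGL_n$, $\Sp_{2n}$ and $\SO_n$. Since $c$ is tempered, the parameter $\bigoplus\pi_i[d_i]$ of a contributing representation has all $d_i=1$. Each $\pi_i$ is algebraic up to a twist, so $\pi_{i,\infty}$ is tempered by the purity lemma \cite[Lemme 4.9]{Clo}. The archimedean packet is therefore a tempered $L$-packet. The assertion for $S$ follows by induction from \eqref{eq:stab}, since transfer preserves temperedness.
\end{proof}

\subsection{Groups isogenous to classical groups}\label{sec:classical}
Suppose now that $H$ is isogenous to a product $H^\cl$ of groups $\Sp_{2n}$, $\SO_{2n+1}$ and $\SO_{4n}$. Suppose also that $\Lambda$ is the infinitesimal character of an algebraic representation, and has distinct eigenvalues on the standard representation of each factor of $\wh{H^\cl}$. Let $\Psi(H,\Lambda)$ be the set of level one discrete Arthur parameters of $H^\cl$ with infinitesimal character $\Lambda$.

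To a summand $\pi_i[d_i]$ of $\psi\in\Psi(H,\Lambda)$ corresponds a sum $V_i$ of weight lines in a standard representation. These are the lines on which $\Lambda$ acts by $k+j/2$, with $k$ an eigenvalue of the infinitesimal character of $\pi_i$ and $j\in\{d_i-1,d_i-3,\dots,1-d_i\}$. In level one, $\dim V_i$ is odd or divisible by $4$. We define:
\begin{itemize}
\item the group $C_\psi\subset\wh T$ of elements whose lifts to $\wh H_\sco$ act by a scalar, necessarily $\pm1$, on each $V_i$;
\item the cocharacter $h_\psi$ of $\wh T$ which has weight $j$ on the line above, and the element $s_\psi=h_\psi(-1)\in C_\psi$.
\end{itemize}
Thus $C_\psi/Z(\wh H)$ is Arthur's component group; we write $\varepsilon^H_\psi$ for his sign character. The $\SL_2$ of $\psi$ is principal in a Levi subgroup whose simple roots take the value $1$ on $\Lambda$, and $h_\psi$ is the sum of the positive coroots of this Levi subgroup.

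The archimedean packet of $\psi$ is an Adams-Johnson packet \cite{AJ,AMR}. We use the following properties of these packets (see also \cite[\S9]{Kot} and \cite[\S4.2]{Tai17}).
\begin{enumerate}[label=(AJ\arabic*)]
\item The packet is multiplicity free. Each $f_\delta$ has nonzero trace on exactly one member, and every member arises in this way.
\item The characters of $C_\psi/Z(\wh H)$ attached to the members are the restrictions of the $w\rho_H^\vee-\rho_H^\vee$, for $w$ in the Weyl group.
\item The stable character of the packet takes the value $(-1)^{\langle\rho^\vee_H,h_\psi\rangle}$ on $f_\delta$.
\end{enumerate}
A \emph{lift} of $\psi$ is a family in $\wh H_\sco$ whose images in the standard representations are the Satake parameters of $\psi$.

\begin{prop}[cf.\ \cite{Tai25}]\label{prop:lift}
Each $\psi\in\Psi(H,\Lambda)$ has a lift $c^\sco(\psi)$, with image $c(\psi)$ in $\wh H$, such that:
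\begin{enumerate}[label=(\alph*)]
\item for every family $c$ in $\wh H$,
\[
S_H(\Lambda,c)=\sum_{\psi:\,c(\psi)=c}(-1)^{\langle\rho_H^\vee,h_\psi\rangle}\,\varepsilon^H_\psi(s_\psi)\,\frac{|Z(\wh H)|}{|C_\psi|};
\]
\item if $t\in C_\psi$, $\wh H'=Z_{\wh H}(t)^\circ$, and $\psi'\in\Psi(H',\Lambda)$ is obtained by sorting the summands of $\psi$ according to the sign of $t$, then $c^\sco(\psi)$ is the image of $c^\sco(\psi')$.
\end{enumerate}
In particular the set of families $c^\sco(\psi)$ is the support of $S_{H_\ad}(\Lambda,\cdot)$, and does not depend on the choice of $H^\cl$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:isogeny} we may take $H$ adjoint. We argue by induction on $\dim H$, evaluating \eqref{eq:stab} on pseudo-coefficients. Only endoscopic groups with discrete series contribute, and they satisfy our hypotheses. If $c$ is not a lift of any parameter, then $I^H_{\Lambda,c}$ and the proper endoscopic terms vanish, so $S_H(\Lambda,c)=0$.

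Fix $\psi$. By Lemma \ref{lem:isogeny} and \cite[Theorem 4.1.2]{Art13}, the sum of $S_H(\Lambda,c)$ over the lifts $c$ of $\psi$ is the term displayed in (a). By \cite[Theorem 1.5.2]{Art13}, the sum of the $I^H_{\Lambda,c}$ pulls back on $H^\cl(\R)$ to the sum of the members of the packet with character $\varepsilon^H_\psi$, each taken once. (For $\SO_{4n}$, Arthur's factor $2$ is shared equally between $\Lambda$ and its image under the outer automorphism.) It remains to see that only one lift has $S_H(\Lambda,c)\ne0$, and to identify it.

Suppose that a lift $c$ with $S_H(\Lambda,c)\ne0$ receives no proper endoscopic contribution. Then $I^H_{\Lambda,c}(f_\delta)\neq0$ for every $\delta$, so by (AJ1) the pullback of $I^H_{\Lambda,c}$ contains the whole packet. There is therefore at most one such lift. If there is one, all members have the same character. The elements $w\rho_H^\vee-\rho^\vee_H$ span the root lattice, so (AJ2) then forces $C_\psi=Z(\wh H)$.

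If $C_\psi=Z(\wh H)$, there are no proper endoscopic contributions, and we are done. Otherwise these contributions come from the non-central $t\in C_\psi$. By induction each is supported on a single lift $c_t$, the image of $c^\sco(\psi')$. By (b) for smaller groups, $c_t$ and $c_{t'}$ both come from the same parameter of the group dual to $Z_{\wh H}(t,t')^\circ$, so they are equal. We take this common lift as $c^\sco(\psi)$.
\end{proof}

\section{Endoscopic parameters for $\grpF$}\label{sec:F4}
We return to the notation of \S\ref{sec:introdef}. Let $G$ be the split form of $\grpF$ and $W$ its Weyl group, and put $S(\lambda,c)=S_G(\Lambda,c)$. For $\psi\in\Psi(H_s,\Lambda)$ we have $C_\psi\subset\wh T[2]$; in the case of $\Spin_9$ this holds because the even-dimensional $V_i$ have dimension divisible by $4$.

\subsection{Subgroups of $\mathrm E_6$}
Let $\wh E$ be the simply connected complex group of type $\mathrm E_6$, with maximal torus $\wh D$ and pinned involution $\wh\theta$. Then $\wh G=\wh E^{\wh\theta}$ and $\wh T=\wh D^{\wh\theta}$, and $\Lambda$ is regular for $\wh E$.

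The representations $r_{27}$ and $\mathfrak e_6$ of $\wh E$ restrict to $1+r_{26}$ and $\mathfrak f_4+r_{26}$. Together with their exterior squares they generate the representation ring of $\wh G$. So two elements of $\wh T$ which are conjugate in $\wh E$ are conjugate under $W$.

Besides the groups $H_s$, we need split groups $J_1,J_2,J_3$. Their duals are the centralizers of three $W$-conjugate involutions in $\wh D\wh\theta$, and realize the three root systems of type $\mathrm C_4$ inside that of $\wh G$. Each $\wh J_j$ contains $\wh T$ and is isomorphic to $\Sp_8(\C)/\mu_2$, and $r_{27}$ restricts to it as $\wedge^2\C^8-1$.

\subsection{Comparison of parameters}
\begin{lemma}\label{lem:rigid}
Let $H,H'$ be among the $H_s$ and the $J_j$. Let $\psi\in\Psi(H,\Lambda)$ and $\psi'\in\Psi(H',\Lambda)$, and suppose that $c_p(\psi)^2$ and $c_p(\psi')^2$ are conjugate in $\wh E$ for all $p$.
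\begin{enumerate}[label=(\alph*)]
\item If $H=H'$, then $\psi=\psi'$.
\item If $H=H_s$ and $H'=H_{s'}$, then $s'\in C_\psi$ and $h_\psi=h_{\psi'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a prime $\ell$ and an isomorphism $\overline\Q_\ell\simeq\C$. Each cuspidal $\pi$ occurring in $\psi$ or $\psi'$ is self-dual, regular and algebraic. Put $e=0$ or $1$ according as the eigenvalues of its infinitesimal character are integers or not. We recall the following from \cite[\S8.2]{CL} and \cite{BC}. The family $c(\pi)$ is tempered. There is a semisimple $\ell$-adic Galois representation $r_\pi$, unramified outside $\ell$ and crystalline at $\ell$, with Frobenius classes $p^{e/2}c_p(\pi)$. Its Hodge-Tate weights are the eigenvalues of the infinitesimal character, shifted by $e/2$. It preserves up to scalars a form of the same type, orthogonal or symplectic, as $\pi$.

Let $\Gamma_1$ be the Zariski closure of the image of the sum of these $r_\pi$ and the cyclotomic character $\chi$. This reductive group is connected, because its finite quotients are unramified everywhere. By class field theory its characters are the powers of $\chi$. By purity, its connected center is the image of a cocharacter $\omega$ such that $\omega(u)$ acts by $u^e$ on $r_\pi$ and by $u^2$ on $\chi^{-1}$. Let $\Gamma$ be the simply connected cover of the derived group of $\Gamma_1$, and let $g_p\in\Gamma$ lift $\mathrm{Frob}_p\,\omega(p^{-1/2})$.

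The representations $r_{\pi_i}\otimes\mathrm{Sym}^{d_i-1}$ define a morphism $\Gamma\times\SL_2\to\wh{H^\cl}$. It lifts to $\wh H_\sco$ and so gives $a:\Gamma\times\SL_2\to\wh H$. Define $a'$ in the same way. Put $y_p=(g_p,\mathrm{diag}(p^{1/2},p^{-1/2}))$. The semisimple part of $a(y_p)$ lies in $c_p(\psi)$ up to an element of $Z(\wh H)$, which has order at most $2$. By Chebotarev's theorem, the conjugates of the $y_p^2$ are Zariski dense. So every class function of $\wh E$ has the same pullback under $a$ and $a'$.

The Hodge-Tate cocharacter gives a semisimple $X\in\Lie(\Gamma\times\SL_2)$, with second component $\mathrm{diag}(1/2,-1/2)$, which has the same eigenvalues as $\Lambda$ on the standard representations. After conjugating $a$ in $\wh H$ and $a'$ in $\wh H'$, we have $da(X)=da'(X)=\Lambda$. A maximal torus $A$ with $X\in\Lie A$ is then sent into $\wh T$ by both morphisms. As $A$ is irreducible, $a'|_A=w\circ a|_A$ for a single $w\in W$. This $w$ fixes $\Lambda$, so $a|_A=a'|_A$. In particular $h_\psi=h_{\psi'}$.

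If $H=H'$, it follows that $\psi$ and $\psi'$ have the same Satake parameters in the standard representations for $p\ne\ell$. Strong multiplicity one gives (a).

In case (b), $a$ and $a'$ are element-conjugate morphisms from a connected reductive group to $\wh G$. They are therefore conjugate, by a theorem of Losev \cite{Los} (see \cite[\S4.1]{Sha24}). The conjugating element fixes $\Lambda$, so it lies in $\wh T$. Hence $s'$ centralizes the image of $a$. Given $i$, we may choose $\ell$ so that $r_{\pi_i}$ is irreducible \cite[Theorem 1.7]{PT}. Then $V_i$ is irreducible under $\Gamma\times\SL_2$ and stable under $s'$, so $s'$ acts on it by a scalar. This conclusion does not involve $\ell$, so it holds for every $i$.
\end{proof}

\subsection{The multiplicity formula up to an integer}\label{sec:defect}
\begin{defi}
Let $\psi\in\Psi(H_s,\Lambda)$. Decompose $\mathfrak f_4$ under the commuting actions of $C_\psi$, the $\SL_2$ of $\psi$, and $\Lambda-h_\psi/2$. Each irreducible summand is described by a character $\chi_j$, a dimension $n_j$ and an eigenvalue $\nu_j$. We set
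\[
\varepsilon_\psi=\prod_{n_j\text{ even},\ \nu_j>0}\chi_j^{\nu_j+1/2}.
\]
\end{defi}
In level one all root numbers are archimedean, so this is the character of \cite[\S5.6.2]{Sha24}. It depends only on $\Lambda$, $h_\psi$ and $C_\psi$. The same recipe applied to $\Lie\wh H_s$ gives $\varepsilon_\psi^{H_s}$. Since $\chi_j(s_\psi)=-1$ when $n_j$ is even, we get
\begin{equation}\label{eq:signs}
\varepsilon^{H_s}_\psi(s_\psi)=\varepsilon_\psi(ss_\psi),\qquad (-1)^{\langle\rho^\vee_{H_s},h_\psi\rangle}=\rho^\vee(s_\psi).
\end{equation}
The second equality holds because a root taking the value $1$ on $\Lambda$ is simple for both $\wh H_s$ and $\wh G$.

A character $x$ of $\wh T[2]$ determines a real form of $\mathrm F_4$ and a discrete series $\delta_x$ with Harish-Chandra parameter $\Lambda$: the root $\alpha_i$ is compact if and only if $x(\alpha_i(-1))=1$. This lists the $1+3+12$ discrete series of the three real forms. Let $G_x$ be the $\Q$-group with this real form which is split at all primes, and put
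\[
m_x(\lambda,c)=I^{G_x}_{\Lambda,c}(f_{\delta_x}).
\]
For $x=1$ we have $G_x=\grpF$ and $m_x=m$.

\begin{prop}\label{prop:defect}
If $c$ is not attached to an endoscopic parameter of weight $\lambda$, then $m_x(\lambda,c)=S(\lambda,c)$. If $c=c(\psi)$, then
\[
g:=S(\lambda,c)-\frac{(\rho^\vee\varepsilon_\psi)(s_\psi)}{|C_\psi|}
\]
is an integer, and for every $x$ we have
\[
m_x(\lambda,c)=\begin{cases}g+x(s_\psi)&\text{if }(x\rho^\vee)|_{C_\psi}=\varepsilon_\psi,\\ g&\text{otherwise.}\end{cases}
\]
\end{prop}
\begin{proof}
The proper elliptic endoscopic groups of $G$ are split, with duals of types $\mathrm B_4$, $\mathrm C_3\mathrm A_1$, $\mathrm A_2\mathrm A_2$ and $\mathrm A_3\mathrm A_1$. The last two have no elliptic maximal torus over $\R$, so $f_{\delta_x}$ transfers to zero on them. For the first two, $\iota=1/2$.

We regard $G_x$ as a pure inner form of $G$ and use Whittaker-normalized transfer factors. The generic discrete series is the one with all simple roots non-compact, that is $x=\rho^\vee$. So Shelstad's character of $\wh T[2]$ attached to $\delta_x$ is $x\rho^\vee$ (see \cite{She} and \cite[\S7]{Kot}). The three Kottwitz signs are $1$, since the symmetric spaces have dimensions $0$, $16$ and $28$. The infinitesimal characters of $H_s$ above $\Lambda$ correspond to the $W$-conjugates of $s$. Thus \eqref{eq:stab} becomes
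\begin{equation}\label{eq:F4}
m_x(\lambda,c)=S(\lambda,c)+\frac12\sum_{1\ne s\in\wh T[2]}(x\rho^\vee)(s)\sum_{c'\mapsto c}S_{H_s}(\Lambda,c').
\end{equation}
This proves the first assertion.

Let $c=c(\psi)$ with $\psi\in\Psi(H_{s_0},\Lambda)$. By Lemma \ref{lem:rigid}, for each $s$ there is at most one $\psi_s\in\Psi(H_s,\Lambda)$ giving $c$, and there is none unless $s\in C_\psi$. Conversely, let $s\in C_\psi\smallsetminus\{1,s_0\}$. The group $\wh H'=Z_{\wh G}(s_0,s)^\circ$ has type $\mathrm D_4$ or $\mathrm C_2\mathrm A_1\mathrm A_1$, and $H'$ is an elliptic endoscopic group of both $H_{s_0}$ and $H_s$. By Proposition \ref{prop:lift}, $c$ comes from a parameter of $H'$, for any choice of classical form of $H'$. Choose the form adapted to $H_s$. The formal sum of the components of this parameter is then a parameter $\psi_s$ giving $c$.

So $C_\psi\smallsetminus\{1\}$ is exactly the set of $s$ for which $\psi_s$ exists. By symmetry $C_{\psi_s}=C_\psi$, and $h_{\psi_s}=h_\psi$ by Lemma \ref{lem:rigid}. Proposition \ref{prop:lift} and \eqref{eq:signs} turn \eqref{eq:F4} into
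\[
m_x(\lambda,c)=g+\frac{x(s_\psi)}{|C_\psi|}\sum_{s\in C_\psi}(x\rho^\vee\varepsilon_\psi)(ss_\psi).
\]
This is the stated formula. Taking $x=1$ shows that $g\in\Z$.
\end{proof}

\subsection{Existence of endoscopic lifts}\label{sec:existence}
\begin{proof}[Proof of Theorem \ref{thmC}]
We may assume $m_\psi=1$. The $\alpha_i(-1)$ form a basis of $\wh T[2]$; let $(x_i)$ be the dual basis. By hypothesis, some $x=x_i$ with $\lambda_i>0$ is non-trivial on $C_\psi$. Proposition \ref{prop:defect} gives $g=m_x(\lambda,c(\psi))$.

A unitary representation of $G_x(\R)$ with infinitesimal character $\Lambda$ is a module $A_{\mathfrak q}(\lambda)$ \cite{SR}. Its trace on $f_{\delta_x}$ vanishes unless, up to conjugacy, $\mathfrak q$ contains the Borel subalgebra defining $\delta_x$ \cite{AJ}. In that case the simple roots of the Levi factor of $\mathfrak q$ are among the $\alpha_j$ with $\lambda_j=0$. These roots are compact for our $x$, so $A_{\mathfrak q}(\lambda)=\delta_x$. Hence $g$ is the multiplicity of $\delta_x\otimes\pi_{c(\psi)}$, and $m(\lambda,c(\psi))=g+1\ge1$.

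If $\psi$ is tempered and $m_\psi=1$, then $\rho^\vee$ is trivial on $C_\psi\ne1$. As $\rho^\vee(\alpha_j(-1))=-1$, the group $C_\psi$ is not generated by a single $\alpha_j(-1)$. This gives the last assertion.
\end{proof}

\section{Poles of $L$-functions}\label{sec:poles}
\subsection{Constraints from Eisenstein series}
Let $E$ be the split adjoint group of type $\mathrm E_6$, and let $r_{16}$ be a half-spin representation of $\Spin_{10}(\C)$.

\begin{lemma}\label{lem:eis}
Let $\Pi$ be a level one discrete automorphic representation with tempered Satake parameters $c$. If $\Pi$ is a representation of $E$, then $o(c,r_{27})\le1$. If it is a representation of the split group $\mathrm{PGSO}_{10}$, then $o(c,r_{16})\le0$.
\end{lemma}
\begin{proof}
A residual representation has non-unitary cuspidal support, hence non-tempered Satake parameters. So $\Pi$ is cuspidal. Pull it back to a maximal Levi subgroup of the adjoint group of type $\mathrm E_7$, respectively $\mathrm E_6$. On sections which are spherical at all primes, the global intertwining operator is
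\[
M(z)=M_\infty(z)\,\frac{L(z,c,r)}{L(z+1,c,r)},
\]
where $r$ is $r_{27}$, respectively $r_{16}$, or its dual. Passing to the dual does not change $o(c,r)$.

For $\operatorname{Re}z>0$ the poles of $M(z)$ are simple, and there are none if the parabolic subgroup is not self-associate \cite[IV.3.11--12]{MW95}. The latter is the case for $\mathrm D_5\subset\mathrm E_6$. The unnormalized local operator $M_\infty(z)$ does not vanish identically at any point, and $L(z+1,c,r)$ is finite and nonzero at $z=1$. The lemma follows.
\end{proof}

\subsection{Endoscopic parameters with a pole}
\begin{prop}\label{prop:pole}
Let $\psi$ be a tempered endoscopic parameter. Then $c(\psi)$ has a pole if and only if it is attached to a parameter of type $\Spin(9)$ of the same weight.
\end{prop}
\begin{proof}
Let $\psi$ be of type $\Spin(9)$ and $c=c(\psi)$. On $\Spin_9$ we have $r_{26}=1+r_9+r_{16}$. Standard and Rankin-Selberg $L$-functions of unitary cuspidal representations of linear groups do not vanish at $1$ \cite{Shd}. So it suffices to show that $L(z,c,r_{16})$ is meromorphic and does not vanish at $1$.

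If $\psi$ has several summands, then $c$ comes from a group of type $\mathrm D_4$ or $\mathrm C_2\mathrm A_1\mathrm A_1$. In the first case $r_{16}$ is the sum of the standard representations for the two other choices of classical form $\SO_8$. In the second it is $\C^4\otimes\C^2+\C^4\otimes\C^2$, for the classical form $\SO_5\times\SO_3\times\SO_3$. By Proposition \ref{prop:lift}, $L(z,c,r_{16})$ is a product of standard or Rankin-Selberg $L$-functions.

Suppose that $\psi=\pi$ is cuspidal on $\PGL_9$. Then $c$ is the family of a cuspidal representation of $\mathrm{PGSp}_8$, which is nearly equivalent to a globally generic one \cite[Lemma 3.9]{CG}. The theta lift of the latter to $\mathrm{PGSO}_{10}$ is nonzero and generic, and it is cuspidal because $L(z,\pi)$ has no pole \cite{GRS}. Its Satake parameters are almost everywhere the images of the $c_p$ under $\Spin_9\to\Spin_{10}$ \cite[Proposition 3.7]{CG}. Shahidi's theorem \cite[Theorem 5.1]{Shd}, applied to $\mathrm D_5\subset\mathrm E_6$, says that the partial half-spin $L$-function of a generic unitary cusp form does not vanish at $1$. The omitted Euler factors of $L(z,c,r_{16})$ are finite and nonzero there.

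Finally let $\psi=(\psi_6,\tau)$ be a parameter of $\SO_7\times\SO_3$. If $\psi_6$ is cuspidal, then
\[
L(z,c,r_{26})=\zeta(z)^{-1}L(z,\psi_6,\wedge^2)L(z,\psi_6\times\tau)
\]
has no pole at $1$. Otherwise $C_\psi$ contains an element of $\Sp_6$ with eigenvalues $-1,-1,-1,-1,1,1$. Its trace on $r_{26}$ is $-6$, so it is one of $s_1,s_2,s_3$. By the proof of Proposition \ref{prop:defect}, $c$ is attached to a parameter of type $\Spin(9)$.
\end{proof}

\section{The twisted trace formula for $\mathrm E_6$}\label{sec:E6}
Let $\theta$ be the pinned involution of $E$, and $\wt E=E\rtimes\theta$. Since $\wh E$ is simply connected, the centralizers of semisimple elements of $\wh E\wh\theta$ are connected. So the elliptic endoscopic groups of $\wt E$ are split. Their duals are read off from the twisted affine Dynkin diagram, and have types
\[
\mathrm F_4,\quad\mathrm C_4,\quad\mathrm B_3\mathrm A_1,\quad\mathrm A_2\mathrm A_2,\quad\mathrm A_3\mathrm A_1.
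\]
The first group is $G$, and the second is any of the $J_j$. For a family $c$ in $\wh G$, define the virtual character $\wt I_{\Lambda,c}$ of $\wt E(\R)$ as in \S\ref{sec:stf}. By \cite[X.8.1]{MW16} and \cite{LMW},
\begin{equation}\label{eq:twisted}
\wt I_{\Lambda,c}=\sum_H\iota(\wt E,H)\sum_{(\Lambda',c')\mapsto(\Lambda,c)}\Trans S^H_{\Lambda',c'}.
\end{equation}
For $H=G$ the inner sum has the single term $(\Lambda,c)$. We have $\iota(\wt E,G)=\iota(\wt E,J_j)$, because both dual groups have trivial center and no outer automorphism.

\subsection{The contribution of Levi subgroups}
Let $W^E$ be the Weyl group of $E$. By definition \cite[(3.1.1)]{Art13}, the discrete part of the twisted trace formula is
\[
\sum_M\frac{|W^M|}{|W^E|}\sum_w|\det(w-1\mid\mathfrak a_M)|^{-1}\tr\bigl(M_P(w)I_P(f)\bigr).
\]
Here $M$ runs over the Levi subgroups containing the split torus, and $w$ over the elements of $W^E\theta$ that normalize $M$ and fix no nonzero vector of $\mathfrak a_M$, taken modulo $W^M$. The representation $I_P$ is unitarily induced from the discrete spectrum of $M$ trivial on $A_M(\R)^\circ$, and $M_P(w)$ is unitary. A discrete representation $\pi_M$ contributes only if it is fixed by $w$.

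The infinitesimal character of $\pi_M$ is a free $W^M$-orbit in $W^E\Lambda$. Conjugating by $W^E$, we may require this orbit to contain $\Lambda$, and drop the factor $|W^M|/|W^E|$. Then $w$ has a representative fixing $\Lambda$, which by regularity is $\theta$. So $\mathfrak a_M$ lies in the plane $\mathfrak a^-$ on which $\theta=-1$, and the coefficient of $\pi_M$ is $2^{-\dim\mathfrak a_M}$.

The roots vanishing on $\mathfrak a^-$ form a system of type $\mathrm D_4$, and the other roots restrict to a system of type $\mathrm A_2$. This leaves five Levi subgroups:
\begin{itemize}
\item $M=E$, with coefficient $1$;
\item three groups $M_j$ of type $\mathrm D_5$, with coefficient $1/2$, numbered so that $\wh H_{s_j}\subset\wh M_j$;
\item one group $M_0$ of type $\mathrm D_4$, with coefficient $1/4$.
\end{itemize}
The center of $M$ is a split torus. In level one $\pi_M$ therefore has trivial central character, and is a representation of $M_\ad$.

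\begin{lemma}\label{lem:levi}
Suppose that $c$ is tempered and has a pole. Then $M=E$ does not contribute to $\wt I_{\Lambda,c}$, and at most one of $M_0,\dots,M_3$ does. The contributing $\pi_M$ are tempered at infinity. The sum of their multiplicities is at most $3$ in type $\mathrm D_5$, and at most $6$ in type $\mathrm D_4$.
\end{lemma}
\begin{proof}
We have $o(c,r_{27})=1+o(c,r_{26})>1$, so Lemma \ref{lem:eis} excludes $M=E$.

Let $M=M_j$ with $j\ge1$. On $\Spin_{10}$ we have $r_{27}=1+r_{10}+r_{16}$. By Lemma \ref{lem:eis}, the standard $L$-function of $\pi_M$ has a pole at $1$. Its Arthur parameter for $\SO_{10}$ is a sum of distinct cuspidal representations. So it is $[1]\oplus\psi$, where $\psi\in\Psi(H_{s_j},\Lambda)$ \emph{does not contain} $[1]$. The Satake parameters of $\pi_M$ and $\psi$ have the same image in $\SO_{10}(\C)$, so $c_p^2$ is conjugate to $c_p(\psi)^2$.

Let $M=M_0$, and fix any $j\geq1$. Add $[1]$ to the parameter of $\pi_M$ for the classical form $\SO_8$ determined by $s_j$. This gives a parameter $\psi\in\Psi(H_{s_j},\Lambda)$ which \emph{contains} $[1]$, and again $c_p^2$ is conjugate to $c_p(\psi)^2$.

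By Lemma \ref{lem:rigid}(a), $M_0$ and $M_j$ cannot both contribute, and all the $\pi_M$ for a given $M$ have the same standard parameter. Suppose that $M_j$ and $M_k$ both contribute, with $j,k\ge1$ distinct. Then $s_k\in C_\psi$ by Lemma \ref{lem:rigid}(b), where $\psi$ is the parameter for $M_j$. But $s_k$ acts on the $9$-dimensional representation of $\wh H_{s_j}$ by $1$ on the zero weight and by $-1$ on the eight other weights. So $\psi$ contains $[1]$, a contradiction.

Temperedness at infinity is Lemma \ref{lem:tempered}. A tempered representation with real regular infinitesimal character belongs to the fundamental series. The fundamental Cartan subgroups of the split groups $\mathrm{PGSO}_8(\R)$ and $\mathrm{PGSO}_{10}(\R)$ are connected. Their real Weyl groups have orders $64$ and $128$, inside the groups $W(\mathrm D_4)$ and $W(\mathrm B_4)$ of Weyl elements defined over $\R$. So in each case there are $3$ possible archimedean components.

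Fix such a component and the standard parameter. By Lemma \ref{lem:isogeny} and \cite[Theorem 1.5.2]{Art13}, the total level one multiplicity is at most $2$. It is at most $1$ in type $\mathrm D_5$, where the parameter has an odd-dimensional summand.
\end{proof}

\subsection{Lefschetz functions}
Let $U_\lambda$ be the algebraic representation of $E$ with infinitesimal character $\Lambda$, extended to $E\rtimes\langle\theta\rangle$. Let $K$ be a maximal compact subgroup of $E(\R)$; it has type $\mathrm C_4$. We use the Lefschetz function $\varphi_\lambda$ on $\wt E(\R)$ (see \cite{Lab} and \cite[\S2]{CC}), which has the following properties.
\begin{itemize}
\item The trace of a twisted representation $\Pi$ on $\varphi_\lambda$ is its Lefschetz number on $H^*(\mathfrak e_6,K;\Pi\otimes U_\lambda^\vee)$.
\item The orbital integral of $\varphi_\lambda$ at a strongly regular $y$ vanishes unless $y$ is elliptic. It is then a fixed multiple of $\tr(y\mid U^\vee_\lambda)$, if the centralizer of $y$ has volume $1$.
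\end{itemize}
Write $S_j(\lambda,c)=\sum_{c'\mapsto c}S_{J_j}(\Lambda,c')$.

\begin{prop}\label{prop:lef}
For all $\lambda$ and $c$ we have
\[
|S(\lambda,c)|\le\frac1{12}\bigl|\wt I_{\Lambda,c}(\varphi_\lambda)\bigr|+\max_j|S_j(\lambda,c)|.
\]
\end{prop}
\begin{proof}
\textbf{Step 1: elliptic stable classes.} Let $y\in\wt E(\R)$ be strongly regular and elliptic. Its centralizer $T$ is a compact torus of rank $4$. The conjugacy classes in the stable class of $y$ are parametrized by the kernel $\mathfrak D$ of
\[
T[2]=H^1(\R,T)\longrightarrow H^1(\R,E).
\]
The coset $Ty$ contains a Cartan involution $\theta_0$ of $E(\R)$, and $t\in T[2]$ lies in $\mathfrak D$ if and only if $t\theta_0$ is conjugate to $\theta_0$ under $E(\C)$.

Over $\C$, the coset $Ty$ also contains an involution $\theta_1$ whose fixed group has type $\mathrm F_4$ and maximal torus $T$. Consider $t\theta_1$, for $t\in T[2]$, acting on $\mathfrak e_6=\mathfrak f_4+r_{26}$. Let $Z\subset T[2]$ be the subgroup formed by $1$ and the three involutions with centralizer $\Spin_9$. For $t\in Z$ the fixed space has dimension $52$. The twelve other $t\theta_1$ are conjugate to each other, and their fixed spaces have dimension $24+12=\dim K$. So $\mathfrak D$ is the complement of a coset of $Z$.

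\textbf{Step 2: the transfers.} The transfer $\varphi_\lambda^H$ vanishes unless $H(\R)$ has a compact maximal torus, that is unless $\wh H$ has type $\mathrm F_4$, $\mathrm C_4$ or $\mathrm B_3\mathrm A_1$. In these cases the transfer factor varies on $\mathfrak D$ by a character $\kappa$ of $T[2]$ \cite[Theorem 5.1.D]{KS}. If the datum is given by $d\wh\theta$, then $\kappa$ is the image of $d$ in $\wh D/(1-\wh\theta)\wh D$. Its stabilizer in $W$ is the Weyl group $W_H$, of index $1$, $3$ and $12$ respectively. The $W$-orbit of size $3$ consists of the non-trivial characters of $T[2]/Z$. Hence
\[
n_H:=\Bigl|\sum_{t\in\mathfrak D}\kappa(t)\Bigr|=12,\ 4,\ 0\quad\text{respectively.}
\]
Normalize orbital integrals by the discriminants, so that the transfer factors have absolute value $1$. By the twisted Weyl character formula, the stable orbital integral of $\varphi^H_\lambda$ at an element $\gamma$ of the compact torus has absolute value
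\[
a\,n_H\Bigl|\sum_{w\in W}\operatorname{sgn}(w)\gamma^{w\Lambda}\Bigr|,
\]
where $a>0$ depends neither on $H$ nor on $\lambda$.

The stable orbital integrals of $\varphi_\lambda^H$ vanish on the other tori. So $\varphi^H_\lambda$ is stably equivalent to a combination of pseudo-coefficients, one for each of the $[W:W_H]$ infinitesimal characters above $\Lambda$. By Parseval's formula, the squared absolute values of the coefficients add up to $a^2n_H^2[W:W_H]$. Thus \eqref{eq:twisted} gives
\begin{equation}\label{eq:lef}
\wt I_{\Lambda,c}(\varphi_\lambda)=b_0S(\lambda,c)+\sum_{j=1}^3b_jS_j(\lambda,c),\qquad |b_0|=12a',\quad\sum_{j=1}^3|b_j|^2=48a'^2,
\end{equation}
where $a'=a\,\iota(\wt E,G)$. By Cauchy-Schwarz, $|b_1|+|b_2|+|b_3|\le12a'$.

\textbf{Step 3: the constant.} Take $\lambda=0$ and let $c$ be the family of the trivial representation. Then $r_{27}(c_p)$ has the eigenvalue $p^8$. For a parameter of some $H_s$ or $J_j$, the eigenvalues have absolute value at most $p^6$. So $S_j(0,c)=0$, and $S(0,c)=m(0,c)=1$ by Proposition \ref{prop:defect}.

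Only the trivial representation of $E(\A)$ contributes to $\wt I_{\rho,c}$. A Cartan involution acts by $(-1)^i$ on $H^i(\mathfrak e_6,K;\C)$, so the Lefschetz number is
\[
\dim H^*(\mathfrak e_6,K;\C)=2^{6-4}\,[W:W(\mathrm C_4)]=12.
\]
Hence $a'=1$, and the proposition follows from \eqref{eq:lef}.
\end{proof}

\begin{prop}\label{prop:bound}
If $c$ is tempered and has a pole, then $|S(\lambda,c)|\le3/4$.
\end{prop}
\begin{proof}
Each $\pi_M$ in Lemma \ref{lem:levi} induces at infinity to an irreducible fundamental series representation of $E(\R)$. The cohomology of this representation has total dimension $2^{6-4}=4$ \cite[III.5.1]{BW}. The intertwining operators are unitary, so
\[
\bigl|\wt I_{\Lambda,c}(\varphi_\lambda)\bigr|\le4\max\Bigl(\frac12\cdot3,\ \frac14\cdot6\Bigr)=6.
\]
By Lemma \ref{lem:rigid}(a), at most one $\psi\in\Psi(J_j,\Lambda)$ gives $c$. It is a sum of $k$ distinct symplectic cuspidal representations. Then $L(z,c,r_{27})=\zeta(z)^{-1}L(z,\psi,\wedge^2)$ has a pole of order $k-1$ at $1$, so $k\ge3$. By Proposition \ref{prop:lift}, $|S_j(\lambda,c)|\le2^{1-k}\le1/4$. Now apply Proposition \ref{prop:lef}.
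\end{proof}

\subsection{Archimedean components}
The next result replaces the condition on the weight in Theorem \ref{thmC}.

\begin{prop}\label{prop:arch}
If $c$ is tempered and has a pole, then for every $x$ the character $I^{G_x}_{\Lambda,c}$ is a sum of discrete series characters.
\end{prop}
\begin{proof}
By the Langlands classification, a virtual character, twisted or not, is uniquely a sum $\Theta_0+\Theta_1$, where $\Theta_0$ is tempered and $\Theta_1$ is a combination of standard characters with nonzero real exponent. If the sum is stable, so are both parts. Transfer respects this decomposition, because it preserves temperedness and commutes with parabolic induction and unramified twists \cite[Chapter IV]{MW16}.

By Lemma \ref{lem:levi}, the left side of \eqref{eq:twisted} is tempered. By Lemma \ref{lem:tempered}, so are the terms with $H\ne G$. Hence the part $\Theta_1$ of $S^G_{\Lambda,c}$ has zero transfer to $\wt E(\R)$.

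The value of this transfer at a strongly regular $y$ is a nonzero multiple of the value of $\Theta_1$ at the norm of $y$. We claim that every strongly regular $\gamma\in G(\R)$ is a norm. By \cite[Lemma 3.3.B]{KS}, the maximal torus containing $\gamma$ is identified with $D/(1-\theta)D$ for a $\theta$-stable maximal $\R$-torus $D$ of $E$. It suffices to show that $H^1(\R,(1-\theta)D)=0$. Complex conjugation acts on the cocharacters of $(1-\theta)D$ through $W$, and $W$ acts on this hexagonal lattice in $\mathfrak a^-$ through the reflection representation of $\mathfrak S_3$. So $(1-\theta)D$ is $\mathbb G_m^2$ or $\mathrm{Res}_{\C/\R}\mathbb G_m$, which proves the claim.

Thus $\Theta_1=0$. By \eqref{eq:stab} and Lemma \ref{lem:tempered}, $I^{G_x}_{\Lambda,c}$ is tempered. Since $G_x(\R)$ has a compact maximal torus and $\Lambda$ is real and regular, its constituents are discrete series.
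\end{proof}

\section{Classification of tempered representations with a pole}\label{sec:final}
\subsection{The multiplicity formula for the three forms of $\mathrm F_4$}
Theorem \ref{thmA} is the case $x=1$ of the following result.

\begin{thm}\label{thm:main}
Let $\lambda$ be a dominant weight and $x$ a character of $\wh T[2]$.
\begin{enumerate}[label=(\alph*)]
\item Let $\psi$ be a tempered parameter of type $\Spin(9)$ and weight $\lambda$. Then $c(\psi)$ has a pole. The multiplicity of $\delta_x\otimes\pi_{c(\psi)}$ in the discrete spectrum of $G_x$ is $1$ if $x\rho^\vee$ is trivial on $C_\psi$, and $0$ otherwise.
\item Let $c$ be a tempered family with a pole. If $\delta_x\otimes\pi_c$ occurs in the discrete spectrum of $G_x$, then $c=c(\psi)$ for such a $\psi$.
\end{enumerate}
\end{thm}
\begin{proof}
In (a), $c=c(\psi)$ has a pole by Proposition \ref{prop:pole}. So in both parts $m_x(\lambda,c)$ is the multiplicity of $\delta_x\otimes\pi_c$, by Proposition \ref{prop:arch}.

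(a) Here $s_\psi=1$ and $\varepsilon_\psi=1$, so the integer of Proposition \ref{prop:defect} is $g=S(\lambda,c)-1/|C_\psi|$. Proposition \ref{prop:bound} gives $g\le0$. As $C_\psi\ne1$, there is a character $x'$ such that $x'\rho^\vee$ is non-trivial on $C_\psi$. Then $g=m_{x'}(\lambda,c)\ge0$. So $g=0$, and Proposition \ref{prop:defect} gives the multiplicity.

(b) If $c$ were not attached to an endoscopic parameter, Proposition \ref{prop:defect} would give $S(\lambda,c)=m_x(\lambda,c)\ge1$, against Proposition \ref{prop:bound}. So $c=c(\psi)$, and $\psi$ is tempered because $c$ is. We conclude by Proposition \ref{prop:pole}.
\end{proof}

\subsection{The counting}\label{sec:count}
\begin{proof}[Proof of Corollary \ref{corB}]
We have $\rho^\vee(s_1)=\rho^\vee(s_2)=-1$ and $\rho^\vee(s_3)=1$. By Theorem \ref{thmA} and Lemma \ref{lem:rigid}(a), we must count the tempered $\psi\in\Psi(H_{s_3},\Lambda)$ such that $\rho^\vee$ is trivial on $C_\psi$.

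The positive weights of the $9$-dimensional representation of $\wh H_{s_3}$ are the coroots of the long roots
\begin{gather*}
\beta_1=\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4,\qquad\beta_2=\alpha_1+\alpha_2+2\alpha_3+2\alpha_4,\\
\beta_3=\alpha_1+\alpha_2+2\alpha_3,\qquad\beta_4=\alpha_1+\alpha_2.
\end{gather*}
They take the values $k_1,k_2,k_3,k_4$ on $\Lambda$. If $\psi$ contains $[1]$, then $s_1\in C_\psi$ and $m_\psi=0$. If $\psi$ is cuspidal, then $C_\psi=\{1,s_3\}$ and $m_\psi=1$.

In the remaining case, $\psi$ has summands of dimensions $5$ and $4$. Let $\pm k_i,\pm k_j$ be the eigenvalues of the infinitesimal character of the second summand. Then $C_\psi$ is generated by $s_3$ and $\beta(-1)$, where $\beta=(\beta_i+\beta_j)/2$. The heights of $\beta_1,\dots,\beta_4$ are $10,6,4,2$. So $\rho^\vee(\beta(-1))=(-1)^{\operatorname{ht}\beta}$ equals $1$ exactly when $3\notin\{i,j\}$. This gives the formula.
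\end{proof}

\begin{thebibliography}{AGIKMS}\small
\bibitem[AJ87]{AJ} J. Adams, J. Johnson, \emph{Endoscopic groups and packets of nontempered representations}, Compositio Math. 64 (1987).
\bibitem[AMR18]{AMR} N. Arancibia, C. M\oe glin, D. Renard, \emph{Paquets d'Arthur des groupes classiques et unitaires}, Ann. Fac. Sci. Toulouse 27 (2018).
\bibitem[Art03]{Art03} J. Arthur, \emph{A stable trace formula III}, Ann. of Math. 158 (2003).
\bibitem[Art13]{Art13} J. Arthur, \emph{The endoscopic classification of representations}, AMS Colloquium Publ. 61, 2013.
\bibitem[AGIKMS]{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez, S. W. Shin, \emph{Local intertwining relations and co-tempered $A$-parameters of classical groups}, arXiv:2410.13504.
\bibitem[BC11]{BC} J. Bella\"iche, G. Chenevier, \emph{The sign of Galois representations attached to automorphic forms for unitary groups}, Compos. Math. 147 (2011).
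\bibitem[BW00]{BW} A. Borel, N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.
\bibitem[CC09]{CC} G. Chenevier, L. Clozel, \emph{Corps de nombres peu ramifi\'es et formes automorphes autoduales}, J. Amer. Math. Soc. 22 (2009).
\bibitem[CG25]{CG} G. Chenevier, W. T. Gan, \emph{Triality and functoriality}, arXiv:2510.21169.
\bibitem[CL19]{CL} G. Chenevier, J. Lannes, \emph{Automorphic forms and even unimodular lattices}, Springer, 2019.
\bibitem[CR15]{CR} G. Chenevier, D. Renard, \emph{Level one algebraic cusp forms of classical groups of small rank}, Mem. Amer. Math. Soc. 237 (2015).
\bibitem[Clo90]{Clo} L. Clozel, \emph{Motifs et formes automorphes}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.
\bibitem[Dal24]{Dal} R. Dalal, \emph{Counting discrete, level-$1$, quaternionic automorphic representations on $G_2$}, J. Inst. Math. Jussieu 23 (2024).
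\bibitem[GRS97]{GRS} D. Ginzburg, S. Rallis, D. Soudry, \emph{Periods, poles of $L$-functions and symplectic-orthogonal theta lifts}, J. Reine Angew. Math. 487 (1997).
\bibitem[Hal95]{Hal} T. Hales, \emph{On the fundamental lemma for standard endoscopy: reduction to unit elements}, Canad. J. Math. 47 (1995).
\bibitem[HD26]{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.
\bibitem[Kot90]{Kot} R. Kottwitz, \emph{Shimura varieties and $\lambda$-adic representations}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.
\bibitem[KS99]{KS} R. Kottwitz, D. Shelstad, \emph{Foundations of twisted endoscopy}, Ast\'erisque 255 (1999).
\bibitem[Lab91]{Lab} J.-P. Labesse, \emph{Pseudo-coefficients tr\`es cuspidaux et $K$-th\'eorie}, Math. Ann. 291 (1991).
\bibitem[LMW18]{LMW} B. Lemaire, C. M\oe glin, J.-L. Waldspurger, \emph{Le lemme fondamental pour l'endoscopie tordue: r\'eductions}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).
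\bibitem[Los10]{Los} I. Losev, \emph{On invariants of a set of elements of a semisimple Lie algebra}, J. Lie Theory 20 (2010).
\bibitem[MW95]{MW95} C. M\oe glin, J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem[MW16]{MW16} C. M\oe glin, J.-L. Waldspurger, \emph{Stabilisation de la formule des traces tordue}, Progr. Math. 316--317, 2016.
\bibitem[PT15]{PT} S. Patrikis, R. Taylor, \emph{Automorphy and irreducibility of some $l$-adic representations}, Compos. Math. 151 (2015).
\bibitem[Pol23]{Pol} A. Pollack, \emph{Exceptional theta functions and arithmeticity of modular forms on $G_2$}, arXiv:2211.05280.
\bibitem[SR99]{SR} S. Salamanca-Riba, \emph{On the unitary dual of real reductive Lie groups and the $A_{\mathfrak q}(\lambda)$ modules: the strongly regular case}, Duke Math. J. 96 (1999).
\bibitem[Shd81]{Shd} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).
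\bibitem[Sha24]{Sha24} Y. Shan, \emph{Level one automorphic representations of an anisotropic exceptional group over $\Q$ of type $\mathrm F_4$}, arXiv:2407.05859.
\bibitem[Sha25]{Sha25} Y. Shan, \emph{The global exceptional theta correspondence for the dual pair $\mathbf F_4\times\mathbf{PGL}_2$}, arXiv:2501.19101.
\bibitem[She08]{She} D. Shelstad, \emph{Tempered endoscopy for real groups III}, Represent. Theory 12 (2008).
\bibitem[Ta\"i17]{Tai17} O. Ta\"ibi, \emph{Dimensions of spaces of level one automorphic forms for split classical groups using the trace formula}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).
\bibitem[Ta\"i25]{Tai25} O. Ta\"ibi, \emph{The Euler characteristic of $\ell$-adic local systems on $\mathcal A_n$}, arXiv:2510.00656.
\bibitem[Tak26]{Tak} Y. Takanashi, \emph{Twisted endoscopy for triality and adjoint lifting from $\GL_3$}, arXiv:2612.41393.
\end{thebibliography}
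\end{document}
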